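\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\n}{\mathfrak n}
\newcommand{\HIVE}{{\tt HIVE}}
\newcommand{\corank}{\operatorname{corank}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{An interpolation test for the existence of hives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To partitions $\lambda,\mu,\nu$ with at most $n$ parts we attach the square matrix $(i^aj^b)$, indexed by the boxes of $\mu$ and of $\nu/\lambda$. We prove that its corank exceeds the largest violation of Horn's inequalities by at most $(n^2-1)/8$, and is never smaller. The bound is sharp for odd $n$. As a result, the rank of one explicit integer matrix decides whether a hive with given boundary exists, and positivity of Littlewood--Richardson coefficients with unary input is in $\NC^2$. We extend the algorithm to any number of tensor factors and to triple products for $\Spin(2n)$. The proof uses a logarithmic connection on a vector bundle over the projective line.
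\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hives}
The multiplicity $c_{\lambda\mu}^\nu$ of $V_\nu$ in the $\GL_n$ representation $V_\lambda\otimes V_\mu$ is the size of a set $\HIVE_{\lambda\mu}^\nu$ of triangular integer arrays \cite{KT}. Henriques and Kamnitzer \cite{HK} showed that these sets, together with the octahedron recurrence, recover the category of $\mathfrak{gl}_n$ crystals. We ask how one can tell whether $\HIVE_{\lambda\mu}^\nu$ is empty.

By the saturation theorem of Knutson and Tao, this is a linear programming problem, and so it can be solved in polynomial time \cite{DM,MNS}. B\"urgisser and Ikenmeyer \cite{BI} solve it by augmenting paths. These algorithms are sequential. The work of Derksen and Weyman \cite{DW} and of Belkale \cite{B} gives a different test, in which one asks whether a determinant depending on generic flags vanishes identically. That test is fast in parallel, but it needs random choices. We will replace the generic determinant by one fixed matrix.

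\subsection{Interpolation}
Let $\lambda,\mu,\nu$ be partitions with at most $n$ parts. We assume that $\lambda\subset\nu$ and $|\lambda|+|\mu|=|\nu|$, since otherwise there are no hives. Define the square matrix
\[
M(\lambda,\mu,\nu)=\big(i^aj^b\big),\qquad
\begin{array}{lll}
\text{rows }(a,b):&0\le a<n,&0\le b<\mu_{a+1},\\
\text{columns }(i,j):&1\le i\le n,&\lambda_i<j\le\nu_i.
\end{array}
\]
Its corank is the dimension of the space of polynomials in two variables which use only the monomials in the diagram of $\mu$ and which vanish at every box of $\nu/\lambda$.

Let $\delta(\lambda,\mu,\nu)$ be the largest amount by which the triple violates one of the Horn--Klyachko inequalities, or $0$ if it violates none. The precise definition is in Section \ref{se:horn}.

\begin{Theorem}\label{main}
We have
\begin{equation}\label{eq:main}
\delta(\lambda,\mu,\nu)\ \le\ \corank M(\lambda,\mu,\nu)\ \le\ \delta(\lambda,\mu,\nu)+\frac{n^2-1}{8}.
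\end{equation}
Consequently, for any integer $N>(n^2-1)/8$,
\[
\HIVE_{\lambda\mu}^\nu\ne\emptyset
\quad\Longleftrightarrow\quad
\corank M(N\lambda,N\mu,N\nu)<N.
\]
\end{Theorem}

The error in (\ref{eq:main}) does not depend on the sizes of the parts. It is attained for every odd $n$ (Example \ref{sharp}).

\subsection{Parallel algorithms}
Recall that $\NC^2$ consists of the problems solved by uniform Boolean circuits of size polynomial in the input length $L$ and of depth $O(\log^2L)$. Such problems can also be solved in deterministic space $O(\log^2L)$.

\begin{Theorem}\label{nc}
The following problems are in $\NC^2$. The numbers $n$ and $m$ are part of the input, and the weights are written in unary.
\begin{enumerate}
\item Given dominant weights $a^1,\dots,a^m$ of $\GL_n$ whose entries sum to zero, decide whether $V_{a^1}\otimes\dots\otimes V_{a^m}$ has a nonzero invariant. If it does not, find a Horn--Klyachko inequality whose violation is largest.
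\item Given dominant weights $\lambda,\mu,\nu$ of $\Spin(2n)$, $n\ge2$, decide whether $V_\lambda\otimes V_\mu\otimes V_\nu$ has a nonzero invariant.
\end{enumerate}
\end{Theorem}

Part (2) uses the saturation theorem of the recent preprint \cite{OAI}. Without that theorem, the same algorithm decides whether some dilation of the triple has an invariant.

\subsection{Connections}
The kernel of $M(\lambda,\mu,\nu)$ is a space of sections of a vector bundle on $\PP^1$. This bundle is obtained from the trivial one by modifying it at three points along three flags, so it carries a logarithmic connection. If two consecutive degrees in its splitting are far apart, then the connection produces a subspace which violates an inequality (Proposition \ref{gap}). The flags that occur are osculating flags of the rational normal curve. By a theorem of Eisenbud and Harris \cite{EH}, they detect the same inequalities as generic flags.

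These ingredients are not new. The bound on the gaps in the splitting of a logarithmic connection is familiar from Bolibrukh's work on the Riemann--Hilbert problem \cite{AB}. The idea of derandomizing a rank test by enlarging the matrix until a Wronskian error term becomes negligible comes from the proof by Chatterjee, Ghosh, Gurjar, Raj and Thierauf that bipartite matching is in $\NC$ \cite{CGGRT}; see also Kopparty and Saraf \cite{KS}. Their methods, applied to the noncommutative rank of a suitable matrix, should give another proof of Lemma \ref{compute}. Our contribution is the interpolation criterion with its sharp error term, and the resulting tests for tensor products.

\subsection{What is not proved}
The scope of these results is limited. We decide whether a hive exists, but we do not construct one in parallel, and we do not approximate the number of hives. The circuits are not of polynomial size for weights written in binary. We obtain no exact test in types $B$ and $C$, where saturation fails, and we make no progress on the saturation conjecture in type $E$.

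\section{Weighted flags}

Let $V$ be a complex vector space of dimension $n$. A {\bf weighted flag} is a complete flag $0=F_0\subset F_1\subset\dots\subset F_n=V$ together with integers $a_1\ge\dots\ge a_n$. A basis $v_1,\dots,v_n$ is {\bf adapted} if $v_1,\dots,v_p$ span $F_p$ for every $p$, and then we call $a_p$ the weight of $v_p$. The {\bf jump set} of a subspace $U$ is
\[
P(U)=\{p: U\cap F_p\ne U\cap F_{p-1}\}.
\]

A {\bf configuration} on $V$ is a list of weighted flags $(F^k,a^k)$, $1\le k\le m$. We assume that $m\ge3$, as we may always add flags with zero weights. Writing $P_k(U)$ for the jump set in $F^k$, we define
\[
\deg U=\sum_k\sum_{p\in P_k(U)}a^k_p,
\qquad\qquad
\delta(V)=\max_{U\subset V}\deg U.
\]
The zero subspace is allowed, so $\delta(V)\ge0$. Multiplying all the weights by a positive integer $N$ multiplies $\delta(V)$ by $N$.

Summation by parts gives
\[
\deg U=\sum_k\Big(a^k_n\dim U+\sum_{p<n}(a^k_p-a^k_{p+1})\dim(U\cap F^k_p)\Big).
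\]
Hence the degree does not depend on how basis vectors of equal weight are ordered, and
\begin{equation}\label{super}
\deg(U\cap U')+\deg(U+U')\ge\deg U+\deg U'.
\end{equation}

For each $k$, we can choose an adapted basis in which the vectors indexed by $P_k(U)$ span $U$. These vectors define a weighted flag on $U$, and the others define one on $V/U$. So $U$ and $V/U$ inherit configurations, and $\deg(U'/U)=\deg U'-\deg U$ whenever $U\subset U'$.

The {\bf slope} of a nonzero subspace is $\deg U/\dim U$. A configuration is {\bf semistable} if no subspace has greater slope than $V$. We will use the following consequence of the Harder--Narasimhan filtration, where $x_+=\max(x,0)$.

\begin{Lemma}\label{HN}
There is a chain $0=U_0\subset U_1\subset\dots\subset U_l=V$ whose quotients are semistable and satisfy
\[
\sum_i\big(\deg U_i/U_{i-1}\big)_+\le\delta(V).
\]
\end{Lemma}

\begin{proof}
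Only finitely many slopes occur. Among the subspaces of greatest slope, let $U_1$ be one of greatest dimension. Then $U_1$ is semistable, and every nonzero subspace of $V/U_1$ has smaller slope than $U_1$. Continuing in $V/U_1$, we get semistable quotients of decreasing slopes. Those of positive degree come first, so the sum in the statement is $\deg U_j$ for some $j$.
\end{proof}

\subsection{Horn's inequalities}\label{se:horn}
A subset $P=\{p_1<\dots<p_r\}$ of $\{1,\dots,n\}$ determines a Schubert variety
\[
\Omega_P(F)=\{U\in\mathrm{Gr}(r,V):\dim(U\cap F_{p_j})\ge j\text{ for all }j\}.
\]
We call a list $(P_1,\dots,P_m)$ of subsets of the same size $r$ a {\bf Horn tuple} if the product of the classes $[\Omega_{P_k}]$ is nonzero. We allow $0\le r\le n$. The corresponding {\bf Horn--Klyachko inequality} is $\sum_k\sum_{p\in P_k}a_p^k\le0$. Let
\[
\delta(a^1,\dots,a^m)=\max\sum_k\sum_{p\in P_k}a^k_p,
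\]
where the maximum is over all Horn tuples. This is a nonnegative integer.

The next theorem combines Klyachko's description of the tensor cone \cite{Kl} with the saturation theorem \cite{KT}. See \cite{F} for a survey and \cite{B} for an arbitrary number of factors.

\begin{Theorem}[\cite{Kl,KT,B}]\label{horn}
Suppose that the entries of $a^1,\dots,a^m$ sum to zero. Then $V_{a^1}\otimes\dots\otimes V_{a^m}$ has a nonzero $\GL_n$ invariant if and only if $\delta(a^1,\dots,a^m)=0$.
\end{Theorem}

Let $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$ be the highest weight of $V_\lambda^*$. For the partitions in Theorem \ref{main}, the symbol $\delta(\lambda,\mu,\nu)$ denotes the above maximum for the three weights $\lambda^*,\mu^*,\nu$. Thus it vanishes exactly when $c_{\lambda\mu}^\nu\ne0$.

\subsection{Osculating flags}
Now let $V$ be the space of polynomials in $s$ of degree less than $n$. The {\bf osculating flag} at $z\in\C$ has adapted basis $(s-z)^{n-1},\dots,(s-z),1$. The osculating flag at $\infty$ has adapted basis $1,s,\dots,s^{n-1}$.

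\begin{Theorem}[\cite{EH}]\label{EH}
Let $F^1,\dots,F^m$ be the osculating flags at distinct points of $\PP^1$. Then the codimension of every component of $\bigcap_k\Omega_{P_k}(F^k)$ is the sum of the codimensions of the $\Omega_{P_k}(F^k)$.
\end{Theorem}

\begin{Lemma}\label{osc}
If the flags of a configuration are osculating flags at distinct points, then $\delta(V)=\delta(a^1,\dots,a^m)$.
\end{Lemma}

\begin{proof}
If $(P_k)$ is a Horn tuple, then the varieties $\Omega_{P_k}(F^k)$ have a common point $U$. The $j$th element of $P_k(U)$ is at most the $j$th element of $P_k$. As the weights decrease, $\deg U\ge\sum_k\sum_{p\in P_k}a_p^k$.

Conversely, any subspace $U$ lies in $\bigcap_k\Omega_{P_k(U)}(F^k)$. By Theorem \ref{EH} this intersection is proper. The product of the classes is therefore represented by a nonzero effective cycle, and so it is nonzero. Thus the jump sets of $U$ form a Horn tuple.
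\end{proof}

\section{The bundle of a configuration}

Fix a configuration on $V$ and distinct points $z_1,\dots,z_m$ of a projective line with coordinate $t$. We define a vector bundle $E_V$ on this line. Its local sections are rational functions with values in $V$. Away from the $z_k$ they are required to be regular. At $z_k$ they are required to lie in
\begin{equation}\label{lattice}
\bigoplus_{p=1}^n\OO_{z_k}\,x^{-a^k_p}\,v_p=\sum_{p=1}^n x^{-a_p^k}\,\OO_{z_k}\otimes F_p^k,
\end{equation}
where $x$ is a local coordinate and $(v_p)$ is a basis adapted to $F^k$.

Taking the top exterior power of (\ref{lattice}) shows that $\deg E_V=\deg V$. Choosing adapted bases compatible with a subspace $U$, we see that
\begin{equation}\label{exact}
0\to E_U\to E_V\to E_{V/U}\to0
\end{equation}
is an exact sequence of vector bundles. Put
\[
h(V)=\dim H^0\big(\PP^1,E_V\otimes\OO(-1)\big).
\]

\begin{Theorem}\label{sections}
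For every configuration,
\[
\delta(V)\le h(V)\le\delta(V)+\frac{(m-2)n^2}{2}.
\]
When $m=3$, we have $h(V)\le\delta(V)+(n^2-1)/8$.
\end{Theorem}

By the Birkhoff--Grothendieck theorem, $E_V\cong\OO(e_1)\oplus\dots\oplus\OO(e_n)$ for some integers $e_1\ge\dots\ge e_n$. Theorem \ref{sections} rests on the following property of these integers.

\begin{Proposition}\label{gap}
If $V$ is semistable, then $e_r-e_{r+1}\le m-2$ for all $1\le r<n$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{sections}]
We have $h(V)=\sum_j(e_j)_+\ge\deg V$. Applying this to a subspace and using (\ref{exact}) gives $h(V)\ge h(U)\ge\deg U$. This is the lower bound.

For the upper bounds, suppose first that $V$ is semistable. Let $A=\sum_j(e_j)_+$ and $A'=\sum_j(-e_j)_+$. Since $A-A'=\deg V$,
\[
h(V)=A=(\deg V)_++\min(A,A').
\]
The last term is zero unless there are $p\ge1$ positive and $q\ge1$ negative numbers among the $e_j$. In that case, Proposition \ref{gap} bounds the positive ones, in increasing order, by $m-2,\ 2(m-2),\dots,\ p(m-2)$. The absolute values of the negative ones are bounded in the same way. With $l=\min(p,q)$, we get
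\[
\min(A,A')\le(m-2)\frac{l(l+1)}2\le\frac{(m-2)n^2}{2}.
\]
If $m=3$, then the $e_j$ cannot skip the value $0$. So $l\le(n-1)/2$, and $l(l+1)/2\le(n^2-1)/8$.

In general, take the chain of Lemma \ref{HN}, and let $n_i$ be the dimensions of its quotients. By (\ref{exact}), $h(V)\le\sum_ih(U_i/U_{i-1})$. We apply the semistable case to each term. The positive parts of the degrees add up to at most $\delta(V)$. The error terms add up to at most the stated bounds, because $\sum n_i^2\le n^2$ and $\sum(n_i^2-1)\le n^2-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $D=z_1+\dots+z_m$. For a constant vector $v$ and a regular function $g$, we have
\[
d\big(g\,x^{-a}v\big)=(xg'-ag)\,x^{-a}v\,\frac{dx}{x}.
\]
So differentiation maps $E_V$ to $E_V\otimes\Omega^1(D)$, and $\Omega^1(D)\cong\OO(m-2)$.

Suppose that $e_r-e_{r+1}>m-2$, and let $S=\OO(e_1)\oplus\dots\oplus\OO(e_r)\subset E_V$. By the Leibniz rule, the composite
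\[
S\xrightarrow{\ d\ }E_V\otimes\Omega^1(D)\longrightarrow(E_V/S)\otimes\Omega^1(D)
\]
is $\OO$-linear. Every summand of its source has greater degree than every summand of its target, so it is zero. Hence the space $S_\eta\subset V\otimes\C(t)$ of rational sections of $S$ is closed under $d/dt$.

Fix a basis of $V$, and take the basis of $S_\eta$ over $\C(t)$ which is in reduced echelon form. The derivative of one of its vectors lies in $S_\eta$ and vanishes in all the pivot positions, so it is zero. Thus $S_\eta=U\otimes\C(t)$ for a subspace $U\subset V$ of dimension $r$.

The subbundles $S$ and $E_U$ have the same rational sections, so they are equal. The slope of $U$ is then the average of $e_1,\dots,e_r$. Since $e_r>e_{r+1}$, this exceeds the average of $e_1,\dots,e_n$, which is the slope of $V$. This contradicts semistability.
\end{proof}

\section{Interpolation on skew diagrams}

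We now specialize to three osculating flags and write the sections in coordinates.

\begin{proof}[Proof of Theorem \ref{main}]
Write an element of $V$ as $v=\sum_{i=1}^nv_is^{i-1}$. Give the osculating flags at $s=0,1,\infty$ the weights $\lambda^*,\mu^*,\nu$, and place them at $t=0,1,\infty$ respectively. By Lemma \ref{osc}, $\delta(V)=\delta(\lambda,\mu,\nu)$.

We realize $\OO(-1)$ by requiring one extra order of vanishing at $t=0$. Let $f=\sum_if_i(t)s^{i-1}$ be a rational function with values in $V$, regular away from the three points. We work out when $f$ is a section of $E_V\otimes\OO(-1)$.

At $t=0$ the vector $s^{i-1}$ has weight $-\lambda_i$, so $f_i$ must vanish to order at least $\lambda_i+1$. At $t=\infty$ it has weight $\nu_i$, so $f_i$ may have a pole of order at most $\nu_i$. The weights at $t=1$ are not positive, so no pole is allowed there. Hence
\[
f_i(t)=\sum_{\lambda_i<j\le\nu_i}c_{ij}t^j.
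\]

It remains to impose the vanishing conditions at $t=1$. For $0\le a<n$, consider the linear form
\[
\ell_a(v)=\sum_ii^av_i=\Big(s\frac{d}{ds}\Big)^a(sv)\Big|_{s=1}.
\]
The common kernel of $\ell_0,\dots,\ell_{a-1}$ consists of the polynomials divisible by $(s-1)^a$. So the basis dual to $\ell_{n-1},\dots,\ell_0$ is adapted to the osculating flag at $1$, and the vector dual to $\ell_a$ has weight $-\mu_{a+1}$. Condition (\ref{lattice}) therefore says that $\ell_a(f(t))$ vanishes to order at least $\mu_{a+1}$ at $t=1$. Applying $(t\,d/dt)^b$, this becomes
\[
\sum_{i,j}c_{ij}\,i^aj^b=0\qquad\text{for }0\le a<n,\quad0\le b<\mu_{a+1}.
\]
Thus $h(V)=\corank M(\lambda,\mu,\nu)$, and (\ref{eq:main}) follows from Theorem \ref{sections}.

Now let $N>(n^2-1)/8$ and write $\delta=\delta(\lambda,\mu,\nu)$. Applying (\ref{eq:main}) to the stretched triple gives
\[
N\delta\le\corank M(N\lambda,N\mu,N\nu)<N(\delta+1).
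\]
So the corank is less than $N$ exactly when $\delta=0$. By Theorem \ref{horn}, this happens exactly when $c_{\lambda\mu}^\nu\ne0$.
\end{proof}

\begin{Example}\label{small}
Let $\lambda=\mu=(2,1,0)$ and $\nu=(3,2,1)$. The boxes $(1,3),(2,2),(3,1)$ are collinear and the monomials are $1,i,j$, so the corank is $1$. Since $n=3$, stretching by $N=2$ settles the question. The boxes become
\[
(3,1),\ (3,2),\ (2,3),\ (2,4),\ (1,5),\ (1,6),
\]
and the monomials become $1,j,j^2,j^3,i,ij$. Fourth differences in $j$ kill exactly the span of the first four. They send the last two to $(-4,4)$ and $(-12,16)$, which are independent. The corank is now $0$, so a hive exists.
\end{Example}

\begin{Example}
Let $\lambda=\mu=(1,1,0)$ and $\nu=(3,1,0)$. After stretching by $N$, all $2N$ boxes lie in the first row, where $j^b$ and $ij^b$ agree. The corank is $N$. Correspondingly, the inequality $\nu_1\le\lambda_1+\mu_1$ fails by $1$.
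\end{Example}

\begin{Example}\label{sharp}
We extend Example \ref{small} to $n=2k+1$. Let $\lambda=\mu=(n-1,\dots,1,0)$ and $\nu_i=\lambda_i+k$. In the $n$-dimensional irreducible representation of $\mathfrak{su}(2)$, three coplanar unit vectors at angles of $120^\circ$ give Hermitian matrices with spectrum $(k,\dots,-k)$ and sum zero. After adding the scalars $-k,-k,2k$, their spectra are $\lambda^*,\mu^*,\nu$. The Horn--Klyachko inequalities hold for such matrices \cite{F}, so $\delta(\lambda,\mu,\nu)=0$.

On the other hand, the boxes of $\nu/\lambda$ lie on the $k$ lines $i+j=n+1,\dots,n+k$, and the monomials are all those of degree at most $2k-1$. We may multiply the equations of these lines by any polynomial of degree at most $k-1$. So the corank is at least $k(k+1)/2=(n^2-1)/8$, and the upper bound in (\ref{eq:main}) is attained.
\end{Example}

\section{The algorithms}

We use the fact that ranks, inverses and iterated products of rational matrices can be computed in $\NC^2$ \cite{Be,Mu}.

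\begin{Lemma}\label{compute}
Suppose that a configuration is given by adapted bases of $\Q^n$, written in binary, and by weights written in unary. Then $\delta(V)$ can be computed in $\NC^2$.
\end{Lemma}

\begin{proof}
Multiply the weights by $N=mn^2$, and let $h$ be the value of $h(V)$ for the new configuration. By Theorem \ref{sections}, the number we want is $\lfloor h/N\rfloor$.

To compute $h$, take $z_k=k$ and realize $\OO(-1)$ by vanishing at $t=\infty$. With $A=N\max|a_p^k|$, every section has the form
\[
f(t)=\sum_{k=1}^m\sum_{j=1}^Aw_{kj}(t-k)^{-j},\qquad w_{kj}\in V.
\]
Such a function is a section if and only if, for every $k$ and $p$, its $p$th coordinate in the basis adapted to $F^k$ has zero coefficient of $(t-k)^l$ for $-A\le l<-Na^k_p$. For $k'\ne k$ and $l\ge0$, the coefficient of $(t-k)^l$ in $(t-k')^{-j}$ is $\binom{-j}{l}(k-k')^{-j-l}$.

So $h$ is the nullity of a rational matrix of polynomial size. After inverting the $m$ given bases, we compute all of its entries in parallel, and then its rank.
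\end{proof}

\subsection{General linear groups}

\begin{proof}[Proof of Theorem \ref{nc} (1)]
Give the osculating flags at $s=1,\dots,m$ the weights $a^1,\dots,a^m$. By Theorem \ref{horn} and Lemma \ref{osc}, there is an invariant if and only if the number $\delta=\delta(V)$ is zero. Lemma \ref{compute} computes this number.

By (\ref{super}), the subspaces of degree $\delta$ are closed under intersection. Let $U_0$ be the smallest one. By the proof of Lemma \ref{osc}, its jump sets form a Horn tuple, and this tuple has the largest violation. It remains to find these sets.

Fix $k$ and $0\le p\le n$. Multiply all the weights by $n$, and then subtract $1$ from the last $n-p$ weights of the $k$th flag. The new degree of a subspace $U$ is
\[
n\deg U-\dim\big(U/(U\cap F^k_p)\big).
\]
We claim that $U_0$ maximizes this. If $\deg U=\delta$, then $U\supset U_0$, so the subtracted term is at least as large for $U$ as for $U_0$. If $\deg U<\delta$, then the new degree of $U$ is at most $n\delta-n$, while that of $U_0$ is at least $n\delta-n$.

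Hence Lemma \ref{compute}, applied to the new weights, returns
\[
n\delta-\#\{q\in P_k(U_0):q>p\}.
\]
Doing this for all $k$ and $p$ at once determines the jump sets.
\end{proof}

\subsection{Even spin groups}
Let $G=\Spin(2n)$, with maximal torus $T$, Borel subgroup $B$ and longest Weyl group element $w_0$. Let $V=\C^{2n}$ be the vector representation, with basis $b_{\pm1},\dots,b_{\pm n}$ of weights $\pm\varepsilon_i$. We need the following theorem.

\begin{Theorem}[\cite{OAI}]\label{spinsat}
Let $\lambda,\mu,\nu$ be dominant weights of $\Spin(2n)$ whose sum lies in the root lattice. If $V_{N\lambda}\otimes V_{N\mu}\otimes V_{N\nu}$ has a nonzero invariant for some $N\ge1$, then so does $V_\lambda\otimes V_\mu\otimes V_\nu$.
\end{Theorem}

A dominant weight $\lambda$ and an element $g\in G$ define a weighted flag on $V$, in which $gb_{\pm i}$ has weight $\pm\lambda_i$. The weights may be half-integers; this is harmless, since we can double them before computing. The resulting degrees depend only on $gB$.

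Fix dominant weights $\lambda,\mu,\nu$. A triple $(g_1,g_2,g_3)$ then defines a configuration on $V$. It also defines vectors
\[
y_N=g_1v_{N\lambda}\otimes g_2v_{N\mu}\otimes g_3v_{N\nu}\in V_{N\lambda}\otimes V_{N\mu}\otimes V_{N\nu},
\]
where $v_\lambda$ denotes a highest weight vector. The next lemma is a standard form of the Hilbert--Mumford criterion.

\begin{Lemma}\label{HM}
We have $\delta(V)=0$ if and only if, for some $N\ge1$, there is an invariant linear form which does not vanish on $y_N$.
\end{Lemma}

\begin{proof}
The second condition says that some homogeneous invariant polynomial of positive degree does not vanish at $y_1$. By the Hilbert--Mumford criterion \cite{MFK}, this holds if and only if, for every cocharacter $\tau$ of $G$, the least $\tau$-weight occurring in $y_1$ is at most zero.

Let $V_{\ge c}$ be the sum of the $\tau$-weight spaces of $V$ of weight at least $c$. We claim that the least weight in question is
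\begin{equation}\label{mumford}
\frac12\sum_{c\in\Z}\deg V_{\ge c}.
\end{equation}
The sum is finite because $\deg V=0$. Both sides are sums of three contributions, so we consider only the first.

The parabolic subgroup of $\tau$ preserves the filtration by weights $\ge c$ in every representation, and it shares a maximal torus with $g_1Bg_1^{-1}$. After conjugating $\tau$ within this parabolic subgroup and changing $g_1$ within $g_1B$, we may assume that $g_1^{-1}\tau g_1=(\tau_1,\dots,\tau_n)$ is a cocharacter of $T$. Then $g_1v_\lambda$ has $\tau$-weight $\sum_i\lambda_i\tau_i$. The contribution of the first flag to (\ref{mumford}) is
\[
\frac12\sum_i\big(\lambda_i\tau_i+(-\lambda_i)(-\tau_i)\big),
\]
which is the same. This proves the claim.

If $\delta(V)=0$, then (\ref{mumford}) is at most zero for every $\tau$. Suppose instead that $\deg U=\delta(V)>0$. The weighted flags are self-dual and $U^\perp\cong(V/U)^*$, so $\deg U^\perp=\deg U$. By (\ref{super}), the isotropic subspace $W=U\cap U^\perp$ also has degree $\delta(V)$, and hence so does $W^\perp$. There is a cocharacter whose filtration has steps $W\subset W^\perp\subset V$, and for it (\ref{mumford}) is positive.
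\end{proof}

In place of osculating flags we use a totally positive triple. Let $X_1,\dots,X_n$ be the Chevalley generators of the nilpotent radical $\n$ of the Lie algebra of $B$. With the usual numbering, $(s_1\cdots s_n)^{n-1}$ is a reduced word for $w_0$. Put
\begin{equation}\label{positive}
u=\big(\exp X_1\cdots\exp X_n\big)^{n-1},\qquad(g_1,g_2,g_3)=(1,\dot w_0,u\dot w_0),
\end{equation}
where $\dot w_0\in G$ represents $w_0$.

\begin{Lemma}\label{TP}
If $V_\lambda\otimes V_\mu\otimes V_\nu$ has a nonzero invariant, then for the triple (\ref{positive}) some invariant linear form does not vanish on $y_1$.
\end{Lemma}

\begin{proof}
Let $v'=\dot w_0v_\mu$ and $v''=\dot w_0v_\nu$ be the lowest weight vectors. An invariant form $\Theta$ gives a functional $x\mapsto\Theta(v_\lambda\otimes v'\otimes xv'')$ on the enveloping algebra $U(\n)$. By the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, this identifies the invariant forms with the functionals which are supported in weight $-\lambda-w_0\mu-w_0\nu$ and which vanish on all the subspaces
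\[
X_i^{p_i+1}U(\n)\quad\text{and}\quad U(\n)X_i^{q_i+1},
\]
where $p_i=\langle-w_0\mu,\alpha_i^\vee\rangle$ and $q_i=\langle-w_0\nu,\alpha_i^\vee\rangle$.

Each of these subspaces is spanned by a subset of the canonical basis \cite[Theorem 14.3.2]{L}. So we can choose $\Theta$ whose functional $\phi$ belongs to the dual canonical basis. As $G$ is simply laced, every product of divided powers of the $X_i$ is a nonnegative combination of canonical basis elements \cite[Theorem 14.4.13]{L}. If $(i_1,i_2,\dots)$ is our reduced word, it follows that
\[
\phi\big(\exp(t_1X_{i_1})\exp(t_2X_{i_2})\cdots\big)
\]
is a polynomial with nonnegative coefficients. It is not zero, because these products are Zariski dense in $\exp\n$. Its value at $t_1=t_2=\dots=1$ is $\Theta(y_1)$, which is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nc} (2)]
Use the configuration defined by (\ref{positive}). We claim that there is a nonzero invariant if and only if $\lambda+\mu+\nu$ lies in the root lattice and $\delta(V)=0$.

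The first condition is necessary because the center must act trivially. The second is necessary by Lemmas \ref{TP} and \ref{HM}. Conversely, if $\delta(V)=0$, then Lemma \ref{HM} gives an invariant for some dilation, and Theorem \ref{spinsat} gives one for the triple itself.

The root lattice consists of the integer vectors with even sum, so the first condition is immediate to test. The matrix of $u$ on $V$ is a product of $n(n-1)$ explicit integer matrices, and $\dot w_0$ can be taken to act by a signed permutation. So the adapted bases can be computed in $\NC^2$. Lemma \ref{compute}, applied to the doubled weights, tests the second condition.
\end{proof}

\end{document}
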